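# Distributed economic control for merely monotone games by long-memory integral action

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a time-invariant, fixed-gain, distributed feedback law that steers a dynamically coupled network exactly to a variational equilibrium of a merely monotone game. The gradients may be measured through an unknown exponentially stable plant and a directed communication network. The equilibrium gap decays as $O(T^{-\alpha})$ for any chosen $\alpha<1$. For linear networks with unknown constant loads, stabilizability is necessary and sufficient. The law uses a bank of filters with geometrically spaced poles. We show that finite-dimensional linear filters cannot achieve the same guarantee.

## 1. Introduction

### Previous results

Lu and Zhu [1] regulate a coupled network to the variational equilibrium (VE) of a game with shared constraints.

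- Their Theorem IV.1 treats linear plants. It requires controllable single-input subsystems, a triangular-type condition on the couplings, bounded action sets and a strictly monotone pseudo-gradient.
- Their Theorem V.1 treats strict-feedback plants. It requires strong monotonicity and excludes local and inequality constraints.

Both theorems use an exact model and direct links between interacting agents. The strongest later results I know fall into three groups.

1. **Plant or network dynamics in the loop, with fixed gains.** Belgioioso et al. [2] treat stable nonlinear plants under strong regularity, which they obtain for games from strong monotonicity. Bianchi and Grammatico [3] treat multi-integrator agents who only estimate the others' actions ("partial-decision information"), again under strong monotonicity. Gadjov and Pavel [4] relax monotonicity, but their partial-information result needs an inverse Lipschitz condition.
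2. **Merely monotone games, with fixed gains.** The heavy-anchor dynamics [4] and the passivity-based dynamics of Li and Pavel [5] converge when the gradients are evaluated exactly at the current actions.
3. **Merely monotone games, with scheduled parameters.** Sun and Hu [6] use time-varying regularization over undirected graphs. Tatarenko and Hacker [7] use vanishing regularization for nonlinear constraints. Tatarenko and Nedić [8] obtain a gap of $O(k^{-1/2+\epsilon})$ after $k$ communication rounds, for undirected graphs, compact action sets and no shared constraints.

### What is new

- **Theorems 1 and 4** combine mere monotonicity, fixed gains and unmodelled dynamics in the loop, with exact global convergence. The admissible gain depends only on Lipschitz and lag bounds. To my knowledge, this combination has not been obtained before.
- **Corollary 5** raises the exponent in [8] from $1/2-\epsilon$ to $1-\epsilon$, with one gradient evaluation per communication round. It also allows directed graphs and shared constraints. Our local filters run in continuous time between rounds.
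- **Theorem 6** replaces all the plant hypotheses of [1, Theorem IV.1] by stabilizability, which is also necessary. **Corollary 7** allows local and inequality constraints in [1, Theorem V.1]. Both need only monotonicity.
- **Theorem 9** shows that no finite-dimensional linear time-invariant local update can replace ours, even for three players.

The exact controller is infinite-dimensional. Proposition 8 reaches accuracy $\delta$ with $O(\log(1/\delta))$ states per variable and the same gain. If the Karush–Kuhn–Tucker (KKT) map is only locally Lipschitz, we need a prior bound on one KKT point. As in [1], the physical variables satisfy the constraints asymptotically.

Several ingredients are classical. Anchoring to a filtered past appears in [4]. Geometric pole spacing is the standard way to imitate a fractional integrator [9]. The asymptotics of monotone Volterra equations without feedback lag go back at least to [10]. The main new ingredient is the gain estimate in Lemma 2.

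## 2. The controller and the main theorem

Let $Z$ be a closed convex subset of a Euclidean space, with projection $\Pi$ and normal cone $N_Z$. Let $M$ be $L$-Lipschitz on $Z$ and monotone, meaning $(M(z)-M(z'))\cdot(z-z')\ge0$. Assume that
$$S=\{z\in Z:0\in M(z)+N_Z(z)\}$$
is nonempty. The set $S$ is closed and convex. For every $\varepsilon>0$ it is the zero set of $\operatorname{res}(z)=\Pi(z-\varepsilon M(z))-z$; see [11].

Fix $\alpha\in(0,1)$. For $k\ge0$ put
$$q=2^{-\alpha},\qquad a_k=2^{-k},\qquad c_k=(1-q)q^k,\qquad K_\alpha=\frac{5}{(1-q)(\sqrt{2q}-1)^2}.$$
The controller receives a measurement $g$ and issues a command $r$:
$$m=\sum_{k\ge0}c_k\xi_k,\qquad z=\Pi(m-\varepsilon g),\qquad \dot\xi_k=a_k(z-\xi_k),\qquad r=\xi_0.\tag{1}$$
The initial states $\xi_k(0)\in Z$ form any convergent sequence, with limit $z^\circ$. For example, they may all equal $z^\circ$. Each $\xi_k(t)$ is an average of $\xi_k(0)$ and past values of $z$, so it stays in $Z$. If $Z$ is a product over the agents, each agent runs its own block of (1).

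The measurement is measurable, locally bounded, and satisfies the **lag condition**
$$|g(t)-M(r(t))|\le be^{-\rho t}+\gamma\int_0^t\rho e^{-\rho(t-s)}|\dot r(s)|\,ds\qquad(t\ge0),\tag{2}$$
where $b,\gamma\ge0$, $\rho>0$ and $\dot r=z-r$.

**Theorem 1.** Suppose $\varepsilon K_\alpha(L+\gamma)<1$, and consider a solution of (1)–(2) on $[0,\infty)$. For $z^*\in S$ put $D=b+\sup_k|\xi_k(0)-z^*|$. There is a constant $C$, depending only on $\alpha,\varepsilon,L,\gamma,\rho$, such that:

**(a) Stability.** For all $t$ and $k$, $|z(t)-z^*|\le CD$ and $|\xi_k(t)-z^*|\le CD$.

**(b) Convergence.** Both $r(t)$ and $z(t)$ converge to $z^\infty$, the point of $S$ nearest to $z^\circ$.

**(c) Rates.** Let $T\ge2$ and $\bar z_T=T^{-1}\int_0^Tz$. Then
$$M(p)\cdot(\bar z_T-p)\le C(D+|p-z^*|)^2\,T^{-\alpha}\qquad\text{for all }p\in Z,$$
$$\Big(\frac1T\int_T^{2T}|\operatorname{res}(r(t))|^2dt\Big)^{1/2}\le CD\Big(\frac{\log T}{T}\Big)^\alpha .$$

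For compact $Z$, the first bound in (c) controls the usual gap function, which is the one used in [8].

The design is motivated by a frequency comparison. At a low frequency $\omega$, lag can inject energy of order $|\omega|$. An ordinary integrator dissipates none, whereas the filter bank dissipates order $|\omega|^\alpha$.

## 3. A gain estimate valid for every monotone operator

Fix $n\ge1$ and $T>0$. Put
$$q_n=\sum_{k>n}c_k=q^{n+1},\qquad \sigma=\frac{2q-1}{4}\,a_n\le\frac{a_n}4 .$$
A *signal* is a bounded measurable function on $(-\infty,T]$ that vanishes for $t<0$. We use the inner product
$$\langle u,v\rangle=\int_0^Te^{-2\sigma(T-t)}u(t)\cdot v(t)\,dt$$
and its norm $\|\cdot\|$. Define
$$P_ku(t)=\int_0^\infty a_ke^{-a_kh}u(t-h)\,dh,\qquad \Delta_hu(t)=u(t)-u(t-h),$$
$$\mathcal D=\sum_{k\le n}c_k(I-P_k)+q_nI .$$
These operators commute. A delay by $h$ has norm at most $e^{\sigma h}$. Hence convolution with $ae^{-at}$ has norm at most $a/(a-\sigma)$ when $a>\sigma$. In particular, $\|P_k\|\le4/3$ for $k\le n$.

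Since $(P_ku)'=a_k(I-P_k)u$, integration by parts gives, for $k\le n$,
$$\langle P_ku,(I-P_k)u\rangle=\frac{|P_ku(T)|^2-2\sigma\|P_ku\|^2}{2a_k}\ge-\frac{2\sigma}{a_k}\|u\|^2 .$$
Because $q>1/2$, we also have
$$\sum_{k\le n}\frac{c_k}{a_k}\le\frac{(1-q)(2q)^{n+1}}{2q-1}\le\frac{q_n}{4\sigma}.$$
Therefore
$$\langle u,\mathcal Du\rangle\ge\sum_{k\le n}c_k\|(I-P_k)u\|^2+\frac{q_n}2\|u\|^2.\tag{3}$$

**Lemma 2.** Let $\mathcal A$ be a monotone set-valued map with $0\in\mathcal A(0)$. Let $z,f,y$ be signals with
$$f+y-\mathcal Dz\in\mathcal A(z)\quad\text{on }[0,T].$$
Suppose $y$ is Lipschitz on $(-\infty,T]$ with constant $q_n\Lambda$. Put $v_k=(P_kz)'=a_k(I-P_k)z$. Then
$$\|v_0\|\le K_\alpha\|f\|+2\|v_n\|+C_\alpha\Lambda/\sqrt\sigma ,$$
where $C_\alpha$ depends only on $\alpha$.

*Proof.* The inclusion also holds at negative times. Monotonicity at times $t$ and $t-h$ gives
$$\langle\Delta_hz,\mathcal D\Delta_hz\rangle\le\langle\Delta_hz,\Delta_hf+\Delta_hy\rangle .$$
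By (3) and Young's inequality,
$$\sum_{k\le n}c_k\|(I-P_k)\Delta_hz\|^2\le\|\Delta_hz\|\,\|\Delta_hf\|+\frac{\|\Delta_hy\|^2}{2q_n}.$$

Write $Y=\|v_0\|$. Since $z=v_0+P_0z$, we have $\Delta_hz=\Delta_hv_0+\int_0^hv_0(\cdot-\tau)\,d\tau$. Thus
$$\|\Delta_hz\|\le(2+h)e^{\sigma h}Y,\qquad\|\Delta_hf\|\le2e^{\sigma h}\|f\|,\qquad\|\Delta_hy\|^2\le\frac{q_n^2\Lambda^2h^2}{2\sigma}.$$
For each $k\le n$ it follows that
$$c_k\|(I-P_k)\Delta_hz\|^2\le2(2+h)e^{2\sigma h}Y\|f\|+\frac{q_n\Lambda^2h^2}{4\sigma}.\tag{4}$$

Fix $1\le k\le n$. Let $\mathbb E$ denote the average over $h>0$ with density $2a_ke^{-2a_kh}$. The transfer function from $z$ to $v_k$ is $a_ks/(s+a_k)$, and $a_{k-1}=2a_k$. Hence
$$v_{k-1}-v_k=a_k(I-P_k)(I-P_{k-1})z=a_k\,\mathbb E\big[(I-P_k)\Delta_hz\big].$$
Since $2\sigma\le a_k/2$ and $a_k\le1/2$,
$$\mathbb E\big[2(2+h)e^{2\sigma h}\big]\le\frac{16}3+\frac{16}{9a_k}\le\frac5{a_k},\qquad\mathbb E[h^2]=\frac1{2a_k^2}.$$
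Jensen's inequality and (4) give
$$\|v_{k-1}-v_k\|^2\le\frac{5a_k}{c_k}Y\|f\|+\frac{q_n}{c_k}\,\frac{\Lambda^2}{8\sigma}.$$

Take square roots and sum over $k$. We have $\sum_{k\ge1}\sqrt{5a_k/c_k}=\sqrt{K_\alpha}$, and $\sum_{k\le n}\sqrt{q_n/c_k}$ is bounded independently of $n$. So
$$Y\le\|v_n\|+\sqrt{K_\alpha Y\|f\|}+C'_\alpha\Lambda/\sqrt\sigma .$$
The middle term is at most $(Y+K_\alpha\|f\|)/2$, which proves the lemma. ∎

We also need an averaging lemma. Put
$$\mathcal P=\sum_{k\ge0}c_kP_k,\qquad\omega(t)=\sum_{k\ge0}c_ke^{-a_kt}.$$
Then $\mathcal P1=1-\omega$ on $t\ge0$. Since $c_k=(1-q)a_k^\alpha$, we have $\omega(t)\le C_\alpha t^{-\alpha}$.

**Lemma 3.** Let $\varphi,\nu\ge0$ be scalar signals and let $\delta\ge0$. If $\varphi\le\mathcal P\varphi+\delta\omega+\nu$ on $[0,T]$, then for every $k$,
$$P_k\varphi(T)\le\delta+\frac{a_k}{c_k}\int_0^T\nu .$$

*Proof.* The function $\psi=(\varphi-\delta)_+$ satisfies $\psi\le\mathcal P\psi+\nu$. Integrate this, using $\int_0^T(I-P_k)\psi=P_k\psi(T)/a_k$, to obtain
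$$\sum_k\frac{c_k}{a_k}P_k\psi(T)\le\int_0^T\nu .$$
Every term is nonnegative, and $P_k\varphi\le\delta+P_k\psi$. ∎

## 4. Proof of Theorem 1

Translate so that $z^*=0$, and put
$$\mathcal A=\varepsilon M+N_Z,\qquad e=g-M(z),\qquad e_0=g-M(r).$$
Then $|e|\le L|\dot r|+|e_0|$ and $0\in\mathcal A(0)$. The projection in (1) says that
$$m-z-\varepsilon e\in\mathcal A(z).\tag{5}$$
Extend $z$ by zero to negative times. For $t\ge0$,
$$\xi_k=P_kz+e^{-a_kt}\xi_k(0),\qquad m=\mathcal Pz+\iota,\qquad\iota(t)=\sum_kc_ke^{-a_kt}\xi_k(0),$$
and $|\iota|\le D\omega$.

Let $R=R(T)=\max\{D,\sup_{[0,T]}|z|\}$. It bounds every $|\xi_k|$ on $[0,T]$. In Steps 1 and 2, all constants, thresholds for $T$, and $o(1)$ terms depend only on $\alpha,\varepsilon,L,\gamma,\rho$.

### Step 1. The lag error is small

For large $T$, choose $n$ so that $\log T/T\le\sigma<2\log T/T$. By (5), Lemma 2 applies with
$$f=\sum_kc_ke^{-a_{\min(k,n)}t}\xi_k(0)-\varepsilon e,\qquad y=\sum_{k>n}c_k\big(\xi_k(t)-e^{-a_nt}\xi_k(0)\big),\qquad\Lambda=2a_nR .$$
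Indeed, $y(0)=0$ and $|\dot y|\le q_n(2a_{n+1}+a_n)R$.

Since $|v_n|\le2a_nR$, we have $\|v_n\|\le CR\sqrt\sigma$. For $\lambda\ge2\sigma$,
$$\|e^{-\lambda t}\|\le e^{-\sigma T}/\sqrt{2\sigma}\le\sqrt\sigma .$$
As $\dot r=v_0-e^{-t}\xi_0(0)$, Lemma 2 and (2) give
$$\|\dot r\|\le\varepsilon K_\alpha\|e\|+CR\sqrt\sigma,\qquad\|e\|\le\Big(L+\frac{\gamma\rho}{\rho-\sigma}\Big)\|\dot r\|+R\sqrt\sigma .$$
The product of the two gains tends to $\varepsilon K_\alpha(L+\gamma)<1$. Hence, for large $T$,
$$\|\dot r\|+\|e\|+\|e_0\|+|e_0(T)|\le CR\sqrt{\log T/T}.\tag{6}$$
The bound on $|e_0(T)|$ follows from (2) and Cauchy–Schwarz.

On $[T-T/\log T,\,T]$ the weight in the norm is at least $e^{-4}$. Cover $[T/2,T]$ by $O(\log T)$ windows of this form, and apply (6) at each right endpoint. This gives
$$\int_{T/2}^T\big(|\dot r|^2+|e|^2+|e_0|^2\big)\le CR^2\,\frac{\log^2T}{T}.\tag{7}$$
Apply Cauchy–Schwarz on dyadic intervals, and use $|e|\le CR$ on a fixed initial interval. We obtain
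$$\int_0^T|e|\le CR\log^2T\qquad(T\ge2).\tag{8}$$

Choose $j=j(T)$ with $T^{-1/2}\le a_j<2T^{-1/2}$. We have
$$(r-\xi_k)'=-a_k(r-\xi_k)+(1-a_k)\dot r.\tag{9}$$
Variation of constants, Cauchy–Schwarz and (6) yield
$$\max_{k\le j}|r(T)-\xi_k(T)|\le2De^{-\sqrt T}+\|\dot r\|/\sqrt{a_j}=o(1)R.\tag{10}$$
Also,
$$a_k/c_k\le CT^{-(1-\alpha)/2}\qquad(k\ge j).\tag{11}$$

### Step 2. Stability

Monotonicity and (5) give
$$|z|^2\le z\cdot(\mathcal Pz+\iota-\varepsilon e).\tag{12}$$
Hence $|z|\le\mathcal P|z|+D\omega+\varepsilon|e|$. Lemma 3, (8) and (11) give $|\xi_k(T)|\le2D+o(1)R$, uniformly in $k\ge j$. By (10), the same bound holds for all $k$.

Since $0=\Pi(-\varepsilon M(0))$ and $\varepsilon L<1$,
$$|z|\le|m|+\varepsilon L|r|+\varepsilon|e_0|\le2\sup_k|\xi_k|+\varepsilon|e_0|.\tag{13}$$
By (6), there is therefore a $T_1$ such that $|z(T)|\le4D+R(T)/2$ for all $T\ge T_1$.

For earlier times, note that both $|\xi_k(t)|$ and $\int_0^t|r|$ are at most $D+\int_0^t|z|$. So (2) and (13) imply $|z(t)|\le CD+C\int_0^t|z|$. Gronwall's inequality gives $R(T_1)\le CD$.

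Since $R$ is nondecreasing, $R(T)\le\max\{CD,\,4D+R(T)/2\}$ for every $T$. This proves (a).

### Step 3. Convergence

Now take $z^*=z^\infty$ as the origin. Then $p\cdot z^\circ\le0$ for all $p\in S$.

By (a) and (10), $m-r\to0$, because the filters with $k>j(T)$ have total weight tending to zero. By (6), $e_0\to0$. Therefore
$$|\dot r-\operatorname{res}(r)|\le|m-r|+\varepsilon|e_0|\to0.\tag{14}$$
With (7), this gives $\int_{T-1}^T|\operatorname{res}(r)|^2\to0$. The function $t\mapsto\operatorname{res}(r(t))$ is Lipschitz by (a), so it tends to zero. Hence $z-r\to0$, and every limit point of $z$ lies in $S$.

For each fixed $k$, the weight $c_ke^{-a_kt}/\omega(t)$ tends to zero. So $\iota/\omega\to z^\circ$, and consequently $\limsup_{t\to\infty}z\cdot\iota/\omega\le0$.

Fix $\delta>0$. Jensen's inequality gives $2z\cdot\mathcal Pz\le|z|^2+\mathcal P|z|^2$. Thus (12) implies
$$|z|^2\le\mathcal P|z|^2+\delta\omega+\nu,\qquad\nu=(2z\cdot\iota-\delta\omega)_++2\varepsilon|z||e| .$$
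The first term of $\nu$ vanishes for large $t$, so $\int_0^T\nu=O(\log^2T)$ by (8). Lemma 3 and (11) give
$$|P_jz(T)|^2\le P_j|z|^2(T)\le\delta+o(1).$$
By (10), and because $e^{-a_jT}\to0$, we have $r(T)-P_jz(T)\to0$. Since $\delta$ is arbitrary, $r\to0$. This proves (b).

### Step 4. Rates

Return to an arbitrary $z^*\in S$ as the origin. Fix $p\in Z$ and let $u=(z-p)1_{t\ge0}$. Since $\varepsilon M(p)\in\mathcal A(p)$, (5) gives
$$\varepsilon M(p)\cdot u\le(m-z-\varepsilon e)\cdot u=-u\cdot(I-\mathcal P)u+(\iota-\omega p-\varepsilon e)\cdot u .$$
For each $k$,
$$\int_0^Tu\cdot(I-P_k)u=\int_0^T|(I-P_k)u|^2+\frac{|P_ku(T)|^2}{2a_k}\ge0 .$$
By (a), (8) and $\omega\le Ct^{-\alpha}$, the remaining terms integrate to at most $C(D+|p|)^2T^{1-\alpha}$. This is the first bound in (c).

For the second bound we may assume $T$ is large, by (a). Put $x=\log T/T$. Solve (9) from time $T/2$, and apply Young's convolution inequality and (7). Together with (a), this bounds the root mean square of $r-\xi_k$ on $[T,2T]$ by $CD\min\{1,x/a_k\}$. Moreover,
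$$\sum_kc_k\min\{1,x/a_k\}\le Cx^\alpha .$$
So $m-r$ has root mean square at most $CDx^\alpha$. By (7), those of $\dot r$ and $e_0$ are at most $CDx$. The inequality in (14) finishes the proof. ∎

## 5. Dynamically coupled networks

### 5.1 Unknown nonlinear plants

Collect the plant, its inner control loops and all estimators into one finite-dimensional system
$$\dot X=\Psi(X,r),\qquad g=\Upsilon(X,r).\tag{15}$$

**Theorem 4.** Let $\Psi$ and $\Upsilon$ be Lipschitz. Suppose there are a Lipschitz map $X_e$ and constants $C_0,\rho_0>0$ such that, for every constant $r\in Z$, all solutions satisfy
$$|X(t)-X_e(r)|\le C_0e^{-\rho_0t}|X(0)-X_e(r)| .$$
Suppose $M(r)=\Upsilon(X_e(r),r)$ is monotone and $S\ne\emptyset$.

Then there is $\varepsilon_0>0$, depending only on $\alpha,C_0,\rho_0$ and the Lipschitz constants, with the following property. For $0<\varepsilon<\varepsilon_0$, the loop (1), (15) has a unique global solution from every initial state. The conclusions of Theorem 1 hold with $b=C|X(0)-X_e(r(0))|$, and $X(t)\to X_e(z^\infty)$.

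*Proof.* Replace $r$ by $\Pi r$ in (15). The loop becomes a globally Lipschitz differential equation in $X$ and the Banach space of convergent sequences. It has a unique global solution. This solution has $r\in Z$, so the replacement has no effect.

Put $E(t)=|X(t)-X_e(r(t))|$, and choose $\tau>0$ with $C_0e^{-\rho_0\tau}\le1/2$. Compare $X$ with the solution whose input is frozen at $r(t)$. Gronwall's inequality gives
$$E(t+h)\le C_0e^{-\rho_0h}E(t)+C\int_t^{t+h}|\dot r|\qquad(0\le h\le\tau).$$
Iterating, with $\rho=(\log2)/\tau$, we get
$$E(t)\le Ce^{-\rho t}E(0)+C\int_0^te^{-\rho(t-s)}|\dot r(s)|\,ds .$$
These constants do not depend on $\varepsilon$. Since $|g-M(r)|\le CE$, condition (2) holds and Theorem 1 applies. It gives $\dot r\to0$, and hence $E\to0$. ∎

### 5.2 Games and communication

Agent $i$ chooses $w_i$ in a closed convex set $W_i$. Its cost $f_i(w)$ is convex and differentiable in $w_i$. The shared constraints are $H(w)=0$ and $G(w)\le0$, where $H$ is affine and $G$ is convex and $C^1$.

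Put $W=\prod_iW_i$ and $F=(\nabla_{w_i}f_i)_i$. Let $Z=\{(w,\lambda,\mu):w\in W,\ \mu\ge0\}$, and define the KKT map
$$M(w,\lambda,\mu)=\big(F(w)+\nabla H^\top\lambda+\nabla G(w)^\top\mu,\ -H(w),\ -G(w)\big).$$
The primal part of any point of $S$ is a VE. Under Slater's condition, every VE arises this way. If $F$ is monotone, so is $M$ [11].

Assign each multiplier to one agent. Then $Z=\prod_iZ_i$ and $M=(M_i)_i$. We assume:

**(G1)** $F$ is monotone and $S\neq\emptyset$. Either $M$ is Lipschitz, or $M$ is locally Lipschitz and an open cube meeting $S$ is known.

**(G2)** If the formula for $M_i$ involves a variable of agent $j$, the communication graph has a directed path from $j$ to $i$.

In the second case of (G1), we intersect $Z$ with the closed cube, which makes $M$ Lipschitz. This creates no new solutions. To see this, let $z^*\in S$ lie in the open cube, and let $\bar z$ solve the restricted problem. By the sum rule for normal cones, $-v\in(M+N_Z)(\bar z)$ for some $v$ normal to the cube at $\bar z$. Monotonicity gives $v\cdot(\bar z-z^*)\le0$. Since $z^*$ is interior to the cube, $v=0$.

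We use the standard leader-following estimator (cf. [12]). To relay a signal $p_j$ of agent $j$, set $p_j^j=p_j$. Every other agent $i$ reachable from $j$ runs
$$\dot p_j^i=\kappa\sum_l(p_j^l-p_j^i),\qquad\kappa>0.\tag{16}$$
The sum is over the in-neighbours of $i$ that equal $j$ or are reachable from $j$. The stacked estimation errors satisfy
$$\dot\eta=-\kappa\mathcal L\eta-\mathcal E\dot p ,$$
where $\mathcal E$ is a constant matrix. The matrix $-\mathcal L$ is Hurwitz, because each block of $\mathcal L$ is the grounded Laplacian of a rooted digraph.

Write $r^i$ for agent $i$'s estimates of the commands. We evaluate $M_i(r^i)$ using any Lipschitz extension of $M_i$ in the variables it involves.

**Corollary 5 (partial-decision information).** Assume (G1)–(G2) and let $g_i=M_i(r^i)$. For every $\kappa>0$ and all small fixed $\varepsilon$, the conclusions of Theorem 1 hold. They also hold if (16) is replaced by one averaging round and one evaluation of $M_i$ at each integer time, with $g$ held constant in between. In that case the gap after $k$ rounds is $O(k^{-\alpha})$.

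*Proof.* The first claim is Theorem 4 applied to (16).

In the sampled version, each agent $i\ne j$ averages its estimate with those of the in-neighbours used in (16), and agent $j$ supplies its current command. The errors obey
$$\eta(k+1)=V\big(\eta(k)-\mathcal E(r(k+1)-r(k))\big).$$
The matrix $V$ is substochastic, and reachability makes its spectral radius less than one. Since $|r(t)-r(k)|\le\int_k^t|\dot r|$, condition (2) follows. ∎

### 5.3 Linear networks

Consider
$$\dot x_i=\sum_jA_{ij}x_j+B_iu_i+d_i,$$
where $d$ is constant and unknown. Input dimensions are arbitrary and may be zero. Let $A=(A_{ij})$ and $B=\operatorname{diag}(B_i)$.

As in [1], $w_i=(x_i,u_i)$, and $H$ includes the steady-state rows $h(x,u)=Ax+Bu+d$. Assign the multiplier of $h_i$ to agent $i$.

**Theorem 6.** Assume (G1)–(G2).

1. If $(A,B)$ is stabilizable, there is a time-invariant distributed controller under which $(x,u)$ converges, from every initial plant state, to the VE given by $z^\infty$. The controller does not use $d$, and agent $i$ measures only $x_i$.
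2. If $(A,B)$ is not stabilizable, no controller of any kind makes $x$ converge to the same point from every initial plant state.

*Proof.* (1) If $A_{ij}\ne0$, then $M_i$ involves $x_j$, and $M_j$ involves the multiplier of $h_i$. By (G2), $A$ is therefore block diagonal over the strongly connected components of the communication graph. Choose $K$, offline, with the same block structure and with $A+BK$ Hurwitz.

Write $r=(\bar x,\bar u,\lambda,\mu)$ and $\tilde x=x-\bar x$. Relay both $r$ and $\tilde x$ by (16), and set
$$u_i=\bar u_i+\sum_jK_{ij}\tilde x^i_j,\qquad\hat h_i=B_i(\bar u_i-u_i)-\sum_jA_{ij}\tilde x_j^i.\tag{17}$$
Let $g_i$ be $M_i(r^i)$ with the rows $-h_i$ replaced by $-\hat h_i$. None of these formulas uses $d$.

Hold $r$ constant, and let $\eta$ be the error in the estimates of $\tilde x$. For a fixed matrix $K'$,
$$\dot{\tilde x}=(A+BK)\tilde x+BK'\eta+h(\bar x,\bar u),\qquad\dot\eta=-\kappa\mathcal L\eta-\mathcal E\dot{\tilde x}.$$
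Add the standard quadratic Lyapunov functions of $A+BK$ and $-\mathcal L$. Along the homogeneous system, their sum has derivative at most
$$-|\tilde x|^2-\kappa|\eta|^2+C|\eta|(|\tilde x|+|\eta|),$$
with $C$ independent of $\kappa$. This is negative definite for large $\kappa$. Fix such a $\kappa$. The plant and all the estimators then form a Hurwitz linear system with inputs $r$ and $d$.

At its equilibrium all estimates are exact and $\dot x=0$. Therefore
$$\hat h=A(\bar x-x)+B(\bar u-u)=h(\bar x,\bar u)-\dot x=h(\bar x,\bar u).$$
So the steady-state measurement is $M(r)$. Theorem 4 applies, with $\varepsilon_0$ independent of $d$. At $z^\infty$ we have $h=0$, so the equilibrium has $\tilde x=0$ and $\eta=0$. Thus $(x,u)$ converges to the primal part of $z^\infty$.

(2) By the Hautus test there is $v\ne0$ with $v^*A=\zeta v^*$, $v^*B=0$ and $\operatorname{Re}\zeta\ge0$. Whatever their inputs, two trajectories satisfy
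$$v^*(x-x')(t)=e^{\zeta t}v^*(x-x')(0).$$
For suitable initial states this does not tend to zero. ∎

The hypotheses of [1, Theorem IV.1] imply (G1) for a large enough cube, (G2) with direct links, and stabilizability. With direct links, known $d$ and the game hypotheses of [1], the input law in (17) can also be driven by the finite-dimensional auxiliary flow of [1]. That flow converges, and a Hurwitz system with a convergent input converges. So weakening the plant hypotheses alone needs no infinite memory.

### 5.4 Strict-feedback networks

Consider the plant of [1, Section V]:
$$\dot x_{i\ell}=\Gamma_{i\ell}+\Theta_{i\ell}\,x_{i,\ell+1}\quad(1\le\ell\le\bar n),\qquad x_{i,\bar n+1}=u_i .$$
The functions $\Gamma_{i\ell}$ and $\Theta_{i\ell}$ depend on the first $\ell$ states of all agents. They are of class $C^{\bar n-\ell}$, and $\Theta_{i\ell}$ never vanishes. The game is played in the variables $w_i=x_{i1}$.

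As in [1], agent $i$ has direct access to the states entering the first $\bar n$ derivatives of $x_{i1}$. The control law of [1] uses these same derivatives.

**Corollary 7.** Under (G1)–(G2), a time-invariant distributed controller makes $(x,u)$ converge globally to a steady state whose first components form a VE.

*Proof.* By induction on $\ell$,
$$w_i^{(\ell)}=\phi_{i\ell}+\Theta_{i1}\cdots\Theta_{i\ell}\,x_{i,\ell+1},$$
where $\phi_{i\ell}$ is of class $C^{\bar n-\ell}$ and depends only on the first $\ell$ states of the agents. Hence $x\mapsto(w,\dot w,\dots,w^{(\bar n-1)})$ is a triangular global diffeomorphism.

Let $\bar w$ be the primal part of $r$. Agent $i$ chooses $u_i$ so that $(d/dt+1)^{\bar n}w_i=\bar w_i$, and uses $g_i=M_i(r^i)$. In the new coordinates the plant is linear and Hurwitz, so Theorem 4 applies. Both $x$ and $u$ are continuous functions of these coordinates and $r$. They therefore converge to the corresponding steady state. ∎

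## 6. Finite-dimensional controllers

### 6.1 Truncation

**Proposition 8.** Assume the hypotheses of Theorem 1, but freeze $\xi_k\equiv z^\circ$ for $k>n$. Let $n$ be large enough, depending only on $\alpha,\varepsilon,L,\gamma,\rho$. Then $r$ converges exponentially to a point $z_n$ with
$$\operatorname{dist}\big(0,M(z_n)+N_Z(z_n)\big)\le\varepsilon^{-1}2^{-\alpha(n+1)}\operatorname{dist}(z^\circ,S).$$

*Proof.* Let $z_n$ be the unique solution of the strongly monotone problem
$$q_n(z^\circ-z_n)\in\varepsilon M(z_n)+N_Z(z_n).$$
Monotonicity gives $(z^\circ-z_n)\cdot(z_n-z^*)\ge0$ for $z^*\in S$. Hence $|z^\circ-z_n|\le\operatorname{dist}(z^\circ,S)$, which is the stated bound.

Take $z_n$ as the origin. Apply Lemma 2 with
$$\mathcal A=\varepsilon M+N_Z-q_nz^\circ,\qquad y=0,\qquad f=\sum_{k\le n}c_ke^{-a_kt}\xi_k(0)-\varepsilon e .$$
Testing the inclusion against $z$ and using (3) gives $\|z\|\le2\|f\|/q_n$. Since $\|v_n\|\le\frac73a_n\|z\|$, the lemma and (2) give
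$$\|v_0\|\le\Big(K_\alpha+\frac{10a_n}{q_n}\Big)\|f\|,\qquad\|f\|\le\varepsilon\Big(L+\frac{\gamma\rho}{\rho-\sigma}\Big)\|v_0\|+O(e^{-\sigma T}).$$
As $n\to\infty$, both $a_n/q_n$ and $\sigma$ tend to zero. For large fixed $n$, the product of the gains is therefore below one, and $\|z\|=O(e^{-\sigma T})$. Finally, $|r(T)|\le e^{-T}|r(0)|+\|z\|$. ∎

### 6.2 Rational filters cannot converge exactly for all games

Take three scalar players on a directed cycle, where player $i$ hears player $i-1$. Let $F(r)=\Phi r+\beta$, with no constraints. The players use (16) and measure $g_i=F_i(r^i)$. By Corollary 5, a single gain in (1) works for all $\beta$ and all $\Phi$ in
$$\mathcal C=\{\Phi:\|\Phi\|\le1,\ \Phi+\Phi^\top\succ0\}.$$

**Theorem 9.** Fix any $\kappa>0$. Suppose instead that player $i$ uses $r_i=-k_i(s)g_i$, where $k_i$ is any proper real rational transfer function. Then there are $\Phi\in\mathcal C$ and $\beta$ for which the loop is ill-posed or, started from rest, does not converge to the Nash equilibrium.

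*Proof.* Suppose the loop is always well posed and convergent. For $\Phi=I$, the final value theorem gives $k_i/(1+k_i)\to1$ as $s\downarrow0$. Hence
$$Q(s):=\operatorname{diag}(1/k_i(s))=sQ_1+O(s^2),$$
with $Q_1$ diagonal.

Let $\ell_{ij}\in\{0,1,2\}$ be the residue of $i-j$ modulo 3, and write $\ell=(\ell_{ij})$. Put $\Phi(s)_{ij}=\Phi_{ij}(1+s/\kappa)^{-\ell_{ij}}$. The Laplace transform of $r$ satisfies
$$(Q(s)+\Phi(s))\,\hat r(s)=-\beta/s .$$
Since $r$ is bounded, $\hat r$ is analytic for $\operatorname{Re}s>0$. Since $\beta$ is arbitrary, $Q(s)+\Phi(s)$ is invertible at every such $s$ that is not a pole of $Q$. We now contradict this.

Let the columns of $U$ be an orthonormal basis of $\mathbf 1^\perp\subset\mathbb R^3$, and put
$$N=U^\top\Big(Q_1-\frac{\ell}{6\kappa}\Big)U,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The matrix $\ell-\ell^\top$ is nonzero and annihilates $\mathbf 1$. So $N$ is not symmetric, and $\operatorname{tr}(JN)\ne0$. Choose $\theta\in\mathbb R$ so that
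$$\pi(\zeta)=\det(I+\theta J+\zeta N)=1+\theta^2+\zeta\big(\operatorname{tr}N-\theta\operatorname{tr}(JN)\big)+\zeta^2\det N$$
has a negative linear coefficient. The reciprocals of its roots then have positive sum, so some root has positive real part.

For small $\delta>0$, the matrix
$$\Phi=\tfrac16\mathbf 1\mathbf 1^\top+\delta(I+\theta UJU^\top)$$
belongs to $\mathcal C$. In the basis $(\mathbf 1/\sqrt3,\,U)$, locally uniformly in $\zeta$,
$$Q(\delta\zeta)+\Phi(\delta\zeta)=\begin{pmatrix}\frac12+O(\delta)&O(\delta)\\O(\delta)&\delta(I+\theta J+\zeta N)+O(\delta^2)\end{pmatrix}.$$
Thus $\delta^{-2}\det(Q(\delta\zeta)+\Phi(\delta\zeta))\to\pi(\zeta)/2$ locally uniformly. By Hurwitz's theorem, for small $\delta$ the determinant vanishes at some small $s=\delta\zeta$ with $\operatorname{Re}s>0$. This is the contradiction. ∎

Theorem 9 covers gradient play and its linear optimistic and heavy-anchor variants, when they are combined with (16). Their tuning must depend on the game beyond its Lipschitz constant. The tuning of (1) need not.
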